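\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title{Hurst index estimation for slow-fast systems: an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Bourguin, Gailus and Spiliopoulos on consistency and asymptotic normality of Hurst index estimators for slow-fast systems with small fractional noise. We give a short proof that uses neither Malliavin calculus nor averaging theory for fractional equations. Consistency is obtained under weaker hypotheses. Asymptotic normality turns out to be false under the original hypotheses alone. For the main estimator we prove that it holds if and only if an explicit nonnegative bias term tends to zero, and we give rates that ensure this. Two examples show that the bias need not vanish.
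\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the estimation of the Hurst index $H\in(1/2,1)$ in the system
\begin{equation}\label{Eq:Model}
\begin{cases}
dX_t=c(X_t,Y_t)\,dt+\sqrt\epsilon\,\sigma(Y_t)\,dW^H_t, & X_0=x_0\in\mathbb R^m,\\
dY_t=\frac1\eta f(Y_t)\,dt+\frac1{\sqrt\eta}\tau(Y_t)\,dB_t, & Y_0=y_0\in\mathbb R^{d-m}.
\end{cases}
\end{equation}
The fractional Brownian motion (fBm) $W^H$ is independent of the Brownian motion $B$ and of the fast process $Y$. Only $X$ is observed, at the times $kT/n$, $0\le k\le n$, and $\epsilon,\eta\to0$ as $n\to\infty$.

For fBm itself, estimation of $H$ from squared second differences is classical \cite{IL,Coe,Beg}. Equations with one time scale are treated in \cite{KS,GIST}. With two scales, a sampling step that is badly matched to the fast scale is known to bias estimators; see \cite{PS} for diffusions and \cite{ABP,AM} for other fractional models.

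The system \eqref{Eq:Model} was studied by Bourguin, Gailus and Spiliopoulos \cite{BGS}. Their main theorem on the Hurst index \cite[Theorem 2]{BGS} states that an estimator $\hat H_1$ is consistent and asymptotically normal if, for some $\rho_1,\rho_2>0$,
\begin{equation}\label{Eq:Original}
\eta^{-1}=O\big((\epsilon n^{2-2H})^{\rho_1}\big)
\qquad\text{and, when $\sigma$ is nonconstant,}\qquad
\eta=O(n^{-2-\rho_2}).
\end{equation}
Their Theorem 3 is the analogue for an estimator $\hat H_2$ that does not involve $\epsilon$. (Their separate results on drift parameters are not discussed here.) Their proof, the only one we know of, combines the scalar limit theorem for quadratic variations, multiple Wiener integrals, the fourth moment theorem, an averaging lemma of Hairer and Li \cite{HL} as adapted in \cite{BGS2}, and a maximal inequality for $Y$.

\emph{The normality assertion cannot be proved as it is stated in \cite{BGS}, because it is false}, for every $H\in(1/2,1)$. The argument there replaces the normalized quadratic variation of $X$ by that of an fBm with an error $o(1)$, where $o(n^{-1/2})$ is needed. We prove all of \cite[Theorem 2]{BGS} that is true. Under weaker hypotheses, $\hat H_1$ is consistent, and it has the stated normal limit exactly when a bias term $b_n\ge0$ tends to zero. When $\sigma$ is nonconstant and $H\ge3/4$, for instance, this follows from \eqref{Eq:Original}.

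The proof consists in expanding a square. The vector of normalized second differences of $X$ is a Gaussian vector $G$ plus a remainder. The covariance matrix of $G$ has bounded norm, so Lyapunov's theorem applies to $|G|^2$ in any dimension. The squared length of the remainder gives the bias, and is estimated by second moments. The same norm bound shows, after conditioning, that the cross term is negligible. Apart from textbook facts, we use only a standard ergodic estimate for the fast diffusion.

Several ingredients are borrowed. Diagonalizing a quadratic variation and bounding eigenvalues by row sums is a standard method \cite{IL,Beg}, developed in general in \cite{Vii} and used for two grids in \cite{Kub}. The final inversion step follows \cite{KS}. Freezing the slow variable is Khasminskii's device \cite{Kha}, and combining mixing with the covariance kernel of fBm is also the idea behind the lemma from \cite{HL}. Our conditioning on a coarse grid is akin to the block arguments of \cite{CNW}; the corresponding cross term for one time scale was treated by Malliavin calculus in \cite{GIST}.

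Section \ref{S:Conditions} lists the conditions and the facts we need about $Y$ and $X$. Section \ref{S:Hurst} proves the results on both estimators. Section \ref{S:Examples} gives the counterexamples, and Appendix \ref{S:Appendix} proves two routine lemmas.

\section{Conditions and preliminary results}\label{S:Conditions}

We write $|\cdot|$ for Euclidean and Frobenius norms, $A:A'$ for the Frobenius product, and $\|\cdot\|$ for the operator norm. Constants $C$ do not depend on $n,\epsilon,\eta$. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability.

\begin{condition}\label{C:Regularity}
There are $K,q>0$ and $a\in[0,1]$ such that:
\begin{enumerate}[-]
\item $|c(x,y)|\le K(1+|x|)(1+|y|^q)$ and $|c(x,y)-c(x',y)|\le K(1+|y|^q)|x-x'|$;
\item $|c(x,y)-c(x,y')|\le K(1+|x|)(1+|y|^q+|y'|^q)|y-y'|^a$;
\item $\sigma$ is measurable and $|\sigma(y)|\le K(1+|y|^q)$;
\item $f$ and $\tau\tau^T$ are H\"older continuous (so $f$ grows at most linearly), and $\tau\tau^T$ is bounded and uniformly positive definite.
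\end{enumerate}
\end{condition}

\begin{condition}\label{C:Recurrence}
$y\cdot f(y)\to-\infty$ as $|y|\to\infty$.
\end{condition}

\begin{condition}\label{C:Regime}
As $n\to\infty$, the parameters $\epsilon,\eta\in(0,1]$ satisfy $\delta_n:=(\epsilon n^{2-2H})^{-1}\to0$. If $\sigma$ is nonconstant, then also $\eta=O(n^{-2})$.
\end{condition}

These conditions are in force throughout. The first two follow from Conditions 1 and 2 of \cite{BGS}, and the third follows from \eqref{Eq:Original} and $\eta\to0$. The stronger recurrence condition of \cite{BGS} is not needed.

Let $P_t$ be the transition kernel of the fast equation with $\eta=1$.

\begin{theorem}[Veretennikov \cite{Ver}; see also {\cite[Section 2]{PV}}]\label{T:Ergodic}
Under Conditions \ref{C:Regularity} and \ref{C:Recurrence}, $P_t$ has a unique invariant probability measure $\mu$, all of whose moments are finite. For all $p,k>0$ there are $C,p'$ such that, for all $t\ge0$ and all $y$,
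\[
\int|z|^pP_t(y,dz)+(1+t)^k\|P_t(y,\cdot)-\mu\|_{TV}\le C(1+|y|^{p'}).
\]
\end{theorem}

A bar denotes the average in $y$ with respect to $\mu$. We assume $\bs\ne0$, without which the estimator $\hat H_1$ and the variances in \cite{BGS} are undefined. By Theorem \ref{T:Ergodic}, every moment of $\Lambda_t:=K(1+|Y_t|^q)$ is bounded uniformly in $t$ and $\eta$.

All our integrands against $W^H$ have bounded paths determined by $Y$. By independence, the integrals (pathwise or divergence integrals in \cite{BGS}) are Wiener integrals given $Y$. Conditionally on $Y$ they are therefore jointly centered Gaussian, with
\begin{equation}\label{Eq:Isometry}
E\Big[\Big\langle\int u\,dW^H,\int u'\,dW^H\Big\rangle\,\Big|\,Y\Big]
=\alpha_H\iint u_s:u'_t\,|t-s|^{2H-2}\,ds\,dt,
\qquad\alpha_H:=H(2H-1).
\end{equation}
Put $M_t:=\int_0^t\sigma(Y_s)\,dW^H_s$. Let $\mathcal G_r$ be generated by the whole of $W^H$ and by $(Y_s)_{s\le r}$. Then $X$ is adapted and $Y$ is Markov with respect to $(\mathcal G_r)$. The next two lemmas are proved in Appendix \ref{S:Appendix}.

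\begin{lemma}\label{L:Mixing}
Let $J=[r,r']\subset[0,T]$ and $\beta\in(-1,0]$. Let $g$ be a $\mathcal G_r$-measurable random function of $y$, possibly matrix valued, with $\bar g=0$ and $|g(y)|\le C(1+|y|^q)$. Then
\[
\int_J\int_J\big|E[g(Y_s):g(Y_t)]\big|\,|t-s|^\beta\,ds\,dt\le C|J|\,\eta^{1+\beta}.
\]
\end{lemma}

\begin{lemma}\label{L:Paths}
Let $\gamma\in(1/2,H)$. On $[0,T]$, the $L^2$ norm of $\Lambda$, the $\gamma$-H\"older constant of $M$, the supremum of $|X|$ and the $\frac12$-H\"older constant of $X$ are all $O_P(1)$.
\end{lemma}

\section{Estimation of the Hurst index}\label{S:Hurst}

We first decompose the data and prove two lemmas on the remainder. We then turn to the two estimators.

For $n>T$ let $t_k:=kT/n$, and for $2\le k\le n$ let $\Delta^{(2)}_{n,k}X:=X_{t_k}-2X_{t_{k-1}}+X_{t_{k-2}}$. The function $\phi_n(x):=(T/n)^{2x}(4-4^x)$ decreases from $3$ to $0$ on $[0,1]$. Its inverse $\phi_n^{-1}$ is extended by $0$ on $(3,\infty)$. The second differences of a scalar fBm have variance $v:=\phi_n(H)$ and, at lag $j$, correlation
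\[
\rho(j):=\frac{-|j-2|^{2H}+4|j-1|^{2H}-6|j|^{2H}+4|j+1|^{2H}-|j+2|^{2H}}{2(4-4^H)}.
\]

Set $\psi_k:=v^{-1/2}(\mathbf 1_{(t_{k-1},t_k]}-\mathbf 1_{(t_{k-2},t_{k-1}]})$. This function is supported in $J_k:=[t_{k-2},t_k]$, has integral zero, and satisfies $|\psi_k|\le Cn^H$. We have $(\epsilon v)^{-1/2}\Delta^{(2)}_{n,k}X=G_k+F_k+D_k$, where
\[
G_k:=\int\psi_k\,\bs\,dW^H,\qquad
F_k:=\int\psi_k\,(\sigma(Y)-\bs)\,dW^H,\qquad
D_k:=\frac1{\sqrt\epsilon}\int\psi_k(s)\,c(X_s,Y_s)\,ds.
\]
We regard $G,F,D$ as vectors in $\mathbb R^{m(n-1)}$. The vector $G$ is centered Gaussian with covariance $\Gamma=(\rho(k-l))_{k,l}\otimes\bs\bs^T$. Being a fourth difference, $\rho(j)$ is $O(|j|^{2H-4})$ and hence summable. The norm of a symmetric matrix is at most its largest absolute row sum, so
\begin{equation}\label{Eq:Gamma}
\|\Gamma\|\le C,\qquad E|G|^2=(n-1)|\bs|^2.
\end{equation}

Twice we shall replace $X_s$, in the definition of each $D_k$, by a point within distance $r$ of it. Call the resulting vector $D'$. Since $\int\psi_k^2\le Cn^{2H-1}$ and the $J_k$ cover $[0,T]$ at most twice, the Cauchy--Schwarz inequality gives
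\begin{equation}\label{Eq:Replace}
|D-D'|^2\le\frac{Cn^{2H-1}r^2}{\epsilon}\int_0^T\Lambda_s^2\,ds=O_P(1)\,n\delta_nr^2.
\end{equation}

\begin{lemma}\label{L:Size}
With $\omega_n:=\min\{n\eta,(n\eta)^{-a}\}\le1$, we have
\[
E|F|^2\le Cn(n\eta)^{2H-1}\qquad\text{and}\qquad|D|^2=O_P\big(\delta_n(1+n\omega_n)\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Size}]
By \eqref{Eq:Isometry} and Lemma \ref{L:Mixing} with $g=\sigma-\bs$ and $\beta=2H-2$, we have $E|F_k|^2\le Cn^{2H}n^{-1}\eta^{2H-1}$. This gives the first bound.

For the second, replace $X_s$ in $D_k$ by $z_k:=X_{t_{k-2}}$. By Lemma \ref{L:Paths} we may take $r=O_P(n^{-1/2})$ in \eqref{Eq:Replace}, so $|D-D'|^2=O_P(\delta_n)$. Because $\int\psi_k=0$,
\[
D'_k=\frac{1+|z_k|}{\sqrt\epsilon}\,I_k,\qquad
I_k:=\int\psi_k(s)g_k(Y_s)\,ds,\qquad
g_k(y):=\frac{c(z_k,y)-\bar c(z_k)}{1+|z_k|}.
\]
As $\max_k|z_k|=O_P(1)$, it remains to show that $E|I_k|^2\le Cn^{2H-2}\omega_n$.

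Lemma \ref{L:Mixing} with $\beta=0$ gives $E|I_k|^2\le Cn^{2H-1}\eta$, which settles the case $n\eta\le1$. If $n\eta>1$, the equation for $Y$ and the moment bounds give $\|Y_s-Y_{t_{k-2}}\|_{L^4(\Omega)}\le C(n\eta)^{-1/2}$ for $s\in J_k$. Hence $E|g_k(Y_s)-g_k(Y_{t_{k-2}})|^2\le C(n\eta)^{-a}$ by Condition \ref{C:Regularity}. Subtracting $g_k(Y_{t_{k-2}})$ from $g_k(Y_s)$ does not change $I_k$, and $\int|\psi_k|\le Cn^{H-1}$. Thus $E|I_k|^2\le Cn^{2H-2}(n\eta)^{-a}$.
\end{proof}

\begin{lemma}\label{L:Cross}
We have $\langle G,F+D\rangle=o_P(1)\,\big(\sqrt n+|F+D|^2\big)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Cross}]
\emph{Nonconstant $\sigma$.} Here $\eta=O(n^{-2})$, so Lemma \ref{L:Size} gives $|D|=o_P(1)$ and $E|F|^2=o(n)$. In particular $|\langle G,D\rangle|\le|G||D|=o_P(\sqrt n)$.

Given $Y$, the pair $(G,F)$ has the law of $(A\xi,A'\xi)$ with $\xi$ standard Gaussian and $AA^T=\Gamma$. So the conditional variance of $\langle G,F\rangle$ is at most
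\[
2|A^TA'|^2\le2\|\Gamma\|\,E\big[|F|^2\,\big|\,Y\big],
\]
whose expectation is $o(n)$. By \eqref{Eq:Isometry}, the conditional mean is
\[
\int_0^Tw(t)\,\bs:(\sigma(Y_t)-\bs)\,dt,\qquad
w(t):=\alpha_H\sum_k\psi_k(t)\int\psi_k(s)|t-s|^{2H-2}\,ds.
\]
Since $|w|\le Cn^{2H}n^{1-2H}=Cn$, Lemma \ref{L:Mixing} bounds its second moment by $Cn^2\eta\le C$. Hence $E\langle G,F\rangle^2=o(n)$.

\emph{Constant $\sigma$.} Here $F=0$ and $M=\bs W^H$. We show that $D$ is almost determined by $Y$ and $o(\sqrt n)$ values of $M$. Let $N:=\lceil n^{H/2}\rceil$, let $M'$ be the piecewise linear interpolation of $M$ at the times $jT/N$, and let $X'$ solve
\[
X'_t=x_0+\int_0^tc(X'_s,Y_s)\,ds+\sqrt\epsilon\,M'_t.
\]
As $H^2>2H-1$, we can fix $\gamma\in(1/2,H)$ with $\gamma H>2H-1$. Gronwall's inequality and Lemma \ref{L:Paths} give $\sup|X-X'|=O_P(\sqrt\epsilon N^{-\gamma})$. Define $D'$ with $X'$ in place of $X$. By \eqref{Eq:Replace},
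\[
|D-D'|^2=O_P(n^{2H-1-\gamma H})=o_P(1),\qquad\text{so}\qquad\langle G,D-D'\rangle=o_P(\sqrt n).
\]

Let $G':=E[G\,|\,M']$. The pair $(G,M')$ is Gaussian and independent of $Y$, so $G-G'$ is independent of $(Y,M')$, and $\cov(G')+\cov(G-G')=\Gamma$. Both of these matrices therefore have norm at most $\|\Gamma\|$, and the first has rank at most $mN$. The vector $e:=D'/|D'|$ (zero if $D'=0$) is a function of $(Y,M')$. Consequently
\[
E\langle G,e\rangle^2\le E|G'|^2+E\langle G-G',e\rangle^2\le(mN+1)\|\Gamma\|=o(\sqrt n).
\]
Thus $\langle G,D'\rangle=o_P(1)\,n^{1/4}|D'|=o_P(1)(\sqrt n+|D|^2)$.
\end{proof}

We can now state the main result. Put
\[
\varsigma_1^2:=2\sum_{j\in\mathbb Z}\rho(j)^2,\qquad
\varsigma_\star^2:=\varsigma_1^2\,\frac{|\bs\bs^T|^2}{|\bs|^4}.
\]
This is the variance in \cite[Theorem 2]{BGS}, since $|\bs\bs^T|^2=\sum_{i,k,j,l}\bs_{ij}\bs_{il}\bs_{kj}\bs_{kl}$.

\begin{theorem}\label{T:First}
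Assume Conditions \ref{C:Regularity}--\ref{C:Regime}, and define
\[
\hat H_1:=\phi_n^{-1}\Big(\frac1{n\epsilon|\bs|^2}\sum_{k=2}^n\big|\Delta^{(2)}_{n,k}X\big|^2\Big),
\qquad b_n:=\frac{|F+D|^2}{\sqrt n\,|\bs|^2}.
\]
\begin{enumerate}[(i)]
\item $\hat H_1\to H$ in probability.
\item There are random variables $Z_n$, converging in distribution to $\mathcal N(0,\varsigma_\star^2)$, such that
\begin{equation}\label{Eq:Expansion}
2\sqrt n\,\ln(n/T)\,(\hat H_1-H)=-Z_n-(1+o_P(1))\,b_n+o_P(1).
\end{equation}
The left side converges in distribution to $\mathcal N(0,\varsigma_\star^2)$ if and only if $b_n\to0$ in probability.
\item We have $b_n\to0$ in probability whenever
\begin{equation}\label{Eq:Rate}
\begin{cases}
\sqrt n\,\delta_n\min\{n\eta,(n\eta)^{-a}\}\to0&\text{if $\sigma$ is constant},\\
\sqrt n\,(n\eta)^{2H-1}\to0&\text{if $\sigma$ is nonconstant}.
\end{cases}
\end{equation}
\end{enumerate}
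\end{theorem}

\begin{remark}
In several regimes \eqref{Eq:Rate} adds nothing to \eqref{Eq:Original}. For nonconstant $\sigma$ this is so when $H\ge3/4$. For constant $\sigma$ it is so when $\eta=O(n^{-3/2})$, and also when $a=1$ and $\eta^{-1}=O(\sqrt n)$. We do not claim that \eqref{Eq:Rate} is necessary for every model; the exact criterion is the one in (ii).
\end{remark}

The normal limits for both estimators come from the following lemma.

\begin{lemma}\label{L:Gaussian}
Let $S_n$ be deterministic symmetric matrices with $\|S_n\|\le C$ and $n^{-1}\var\langle G,S_nG\rangle\to s^2$. Then $n^{-1/2}(\langle G,S_nG\rangle-E\langle G,S_nG\rangle)\to\mathcal N(0,s^2)$ in distribution. In particular,
\[
Z_n:=\sqrt n\Big(\frac{|G|^2}{n|\bs|^2}-1\Big)\to\mathcal N(0,\varsigma_\star^2)\quad\text{in distribution}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Gaussian}]
The centered form has the law of $\sum_i\lambda_i(\xi_i^2-1)$, where the $\xi_i$ are independent standard normal variables and the $\lambda_i$ are the eigenvalues of $\Gamma^{1/2}S_n\Gamma^{1/2}$. There are fewer than $mn$ eigenvalues, and they are bounded by \eqref{Eq:Gamma}. So $n^{-2}\sum_i\lambda_i^4\to0$, and Lyapunov's theorem applies. For the identity matrix the mean is given by \eqref{Eq:Gamma}, and
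\[
\frac1n\var|G|^2=\frac2n|\Gamma|^2=|\bs\bs^T|^2\,\frac2n\sum_{k,l=2}^n\rho(k-l)^2\to\varsigma_1^2\,|\bs\bs^T|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:First}]
If $\sigma$ is constant then $F=0$, and otherwise $n\omega_n\le n^2\eta\le C$. So Lemma \ref{L:Size} gives (iii), and it shows that $b_n=o_P(\sqrt n)$ even without \eqref{Eq:Rate}.

Let $Q_n:=|G+F+D|^2/(n|\bs|^2)$. Expanding the square and using Lemma \ref{L:Cross}, we find $\sqrt n(Q_n-1)=Z_n+b_n+o_P(1)(1+b_n)$. Hence $Q_n\to1$ in probability, and
\begin{equation}\label{Eq:Log}
\sqrt n\,\ln Q_n=Z_n+(1+o_P(1))\,b_n+o_P(1).
\end{equation}
Now $\hat H_1=\phi_n^{-1}(vQ_n)$, and $vQ_n\in(0,3)$ with probability tending to one. On that event $\phi_n(\hat H_1)=\phi_n(H)Q_n$, and the mean value theorem for $\ln\phi_n$ gives
\[
-\ln Q_n=(\hat H_1-H)\Big(2\ln\frac nT+\frac{4^x\ln4}{4-4^x}\Big)
\]
for some $x$ between $H$ and $\hat H_1$. Both terms in the bracket are positive, which proves (i). The second term is then $O_P(1)$, so \eqref{Eq:Log} yields \eqref{Eq:Expansion}. If $b_n\to0$ in probability, the normal limit follows.

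For the converse, write the left side of \eqref{Eq:Expansion} as $-Z_n-b'_n+o_P(1)$ with $b'_n\ge b_n/2$. If it has the same limit law as $-Z_n$, then
\[
E\big[\arctan(Z_n+b'_n)-\arctan Z_n\big]\to0.
\]
The integrand is nonnegative, and for fixed $R,r>0$ it is bounded away from zero on $\{|Z_n|\le R,\ b_n\ge r\}$. Since $(Z_n)$ is tight, $P(b_n\ge r)\to0$.
\end{proof}

The second estimator compares two grids and requires neither $\epsilon$ nor $\bs$. Put
\[
\tilde\rho(j):=2^{-H}\big(\rho(j-1)+2\rho(j)+\rho(j+1)\big),\quad
\varsigma_2^2:=\sum_{j\in\mathbb Z}\tilde\rho(j)^2,\quad
\varsigma_{\star\star}^2:=\Big(\frac32\varsigma_1^2-2\varsigma_2^2\Big)\frac{|\bs\bs^T|^2}{|\bs|^4}.
\]
Expanding $\tilde\rho$ shows that these are the quantities in \cite[Theorem 3]{BGS}.

\begin{theorem}\label{T:Second}
Assume Conditions \ref{C:Regularity}--\ref{C:Regime}. Then
\[
\hat H_2:=\frac12-\frac1{2\ln2}\ln\frac{\sum_{k=2}^{2n}|\Delta^{(2)}_{2n,k}X|^2}{\sum_{k=2}^n|\Delta^{(2)}_{n,k}X|^2}\to H\quad\text{in probability}.
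\]
If \eqref{Eq:Rate} also holds, then $2\ln2\,\sqrt n\,(\hat H_2-H)\to\mathcal N(0,\varsigma_{\star\star}^2)$ in distribution.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:Second}]
Define $\tilde G,\tilde Q_n,\tilde Z_n,\tilde b_n$ on the grid with $2n$ steps, with the same $\epsilon$ and $\eta$. Condition \ref{C:Regime} and \eqref{Eq:Rate} are unaffected by doubling $n$. By definition,
\begin{equation}\label{Eq:Ratio}
2\ln2\,(\hat H_2-H)=\ln Q_n-\ln\tilde Q_n,
\end{equation}
which proves consistency. Under \eqref{Eq:Rate}, formula \eqref{Eq:Log} shows that $\sqrt n$ times \eqref{Eq:Ratio} equals
\[
Z_n-\frac{\tilde Z_n}{\sqrt2}+o_P(1)=\frac{|G|^2-\frac12|\tilde G|^2}{\sqrt n\,|\bs|^2}+o_P(1).
\]
Since $G_k=2^{-H}(\tilde G_{2k-2}+2\tilde G_{2k-1}+\tilde G_{2k})$, the last numerator is a quadratic form in $\tilde G$ of bounded norm. Its mean is $-|\bs|^2/2$. The same identity gives $E[G_k\tilde G_l^T]=\tilde\rho(2k-1-l)\bs\bs^T$, so
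\[
\frac1n\cov(|G|^2,|\tilde G|^2)=|\bs\bs^T|^2\,\frac2n\sum_{k=2}^n\sum_{l=2}^{2n}\tilde\rho(2k-1-l)^2\to2\varsigma_2^2\,|\bs\bs^T|^2.
\]
The variance of the numerator, divided by $n$, thus tends to $(\varsigma_1^2+\frac12\varsigma_1^2-2\varsigma_2^2)|\bs\bs^T|^2$. Lemma \ref{L:Gaussian}, applied to $\tilde G$, finishes the proof.
\end{proof}

\section{Examples}\label{S:Examples}

This section is not used in the proofs above. It shows that \eqref{Eq:Original} does not imply the normal limit, whether or not $\sigma$ is constant. In both examples
\[
T=1,\quad m=d-m=1,\quad f(y)=-y,\quad\tau=\sqrt2,\quad y_0=0,\quad\epsilon=n^{H-1}.
\]
Thus $\mu=\mathcal N(0,1)$ and $\delta_n=n^{H-1}$. The first part of \eqref{Eq:Original} holds whenever $\eta$ is a negative power of $n$. Both examples satisfy Conditions 1 and 2 of \cite{BGS}, as well as its Condition 3-$(\alpha,\beta)$ with $\alpha=1/2$ and $\beta=2$.

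\subsection{Constant-$\sigma$ model}
Let $H\in(1/2,1)$ be arbitrary, and take $c(x,y)=y$, $\sigma=1$ and $\eta=1/n$. Then $F=0$. The process $U_s:=Y_{\eta s}$ is an Ornstein--Uhlenbeck process whose law does not depend on $n$, and
\[
D_k=\Big(\frac{\delta_n}{4-4^H}\Big)^{1/2}\zeta_k(1),\qquad
\zeta_k(\ell):=\frac1\ell\Big(\int_{(k-1)\ell}^{k\ell}U_s\,ds-\int_{(k-2)\ell}^{(k-1)\ell}U_s\,ds\Big).
\]
Up to an exponentially decaying term, $U$ is the ergodic stationary Gaussian process with covariance $e^{-|t-s|}$. By the ergodic theorem, the averages of $\zeta_k(\ell)^2$ over $k$ converge in probability to
\[
\kappa(\ell):=2\ell^{-2}(2\ell-3+4e^{-\ell}-e^{-2\ell}).
\]
Hence
\[
b_n=\frac{\kappa(1)+o_P(1)}{4-4^H}\,n^{H-1/2},\qquad\text{and likewise}\qquad
\frac{\tilde b_n}{\sqrt2}=\frac{2^{2H-2}\kappa(1/2)+o_P(1)}{4-4^H}\,n^{H-1/2}.
\]
We have $\kappa(1)>0.67$ and $0<\kappa(1/2)<0.47$. So \eqref{Eq:Expansion}, \eqref{Eq:Log} and \eqref{Eq:Ratio} give
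\[
\sqrt n\,\ln n\,(\hat H_1-H)\to-\infty\qquad\text{and}\qquad\sqrt n\,(\hat H_2-H)\to+\infty
\]
in probability. This contradicts the normality assertions of \cite[Theorems 2 and 3]{BGS}.

\begin{remark}
The simulations in \cite[Section 6.1]{BGS} show a bias of this kind. For $H=0.85$, $\epsilon=0.01$ and $\eta=10^{-4}$, the reported mean of $\hat H_1$ is lowest at $n=1/\eta$. There it is about $0.768$, with a standard deviation of about $0.004$.
\end{remark}

\subsection{Variable-$\sigma$ model}
Let $H<3/4$ and let $W^H$ be two-dimensional. Take $c=0$, $\sigma(y)=(1,y)$ and $\eta=n^{-2-\rho_2}$, where $\rho_2>0$ satisfies $(1+\rho_2)(2H-1)<1/2$. Then $\bs=(1,0)$, $D=0$ and $F_k=\int\psi_kY\,dW^{H,2}$. By \eqref{Eq:Isometry},
\[
EF_k^2=\alpha_H\iint\psi_k(s)\psi_k(t)\big(e^{-|t-s|/\eta}-e^{-(s+t)/\eta}\big)|t-s|^{2H-2}\,ds\,dt.
\]
Rescale time by $\eta$. The second exponential, and the pairs $(s,t)$ in different halves of $J_k$, contribute $O(v^{-1}\eta^{2H})$. Since $n\eta\to0$, we obtain, uniformly in $k$,
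\[
EF_k^2=\frac{\alpha_H\eta^{2H}}v\cdot\frac2{n\eta}\Big(\int_{\mathbb R}e^{-|u|}|u|^{2H-2}\,du+o(1)\Big).
\]
Therefore $Eb_n\ge C^{-1}\sqrt n\,(n\eta)^{2H-1}\to\infty$.

The variable $V_k:=E[F_k^2\,|\,Y]$ is a nonnegative quadratic form in the centered Gaussian process $Y$, so $EF_k^4=3EV_k^2\le9(EF_k^2)^2$. Minkowski's inequality gives $Eb_n^2\le9(Eb_n)^2$, and the Paley--Zygmund inequality gives $P(b_n\ge\frac12Eb_n)\ge1/36$. By Theorem \ref{T:First}(ii), the stated normal limit for $\hat H_1$ fails. So for nonconstant $\sigma$, \cite[Theorem 2]{BGS} holds as stated exactly when $H\ge3/4$.

\appendix

\section{Auxiliary results}\label{S:Appendix}

\begin{proof}[Proof of Lemma \ref{L:Mixing}]
Since $\bar g=0$, the Cauchy--Schwarz inequality and Theorem \ref{T:Ergodic} with $p=2q$ and $k=4$ give
\[
|P_ug(y)|\le\Big(\int|g|^2\,d\big(P_u(y,\cdot)+\mu\big)\Big)^{1/2}\|P_u(y,\cdot)-\mu\|_{TV}^{1/2}\le\frac{C(1+|y|^{p'})}{(1+u)^2}.
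\]
For $r\le s\le t$ we have $E[g(Y_t)\,|\,\mathcal G_s]=P_{(t-s)/\eta}g(Y_s)$. The moment bounds then give $|E[g(Y_s):g(Y_t)]|\le C(1+(t-s)/\eta)^{-2}$. Finally, $\int_{\mathbb R}(1+|u|/\eta)^{-2}|u|^\beta\,du=C\eta^{1+\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Paths}]
The claim for $\Lambda$ follows from its moment bounds. For $p\ge2$ and $s\le t$, conditional Gaussianity, \eqref{Eq:Isometry} and Minkowski's inequality give
\[
\|M_t-M_s\|_{L^p(\Omega)}^2\le C\int_s^t\!\!\int_s^t\|\Lambda_u\Lambda_{u'}\|_{L^{p/2}(\Omega)}|u-u'|^{2H-2}\,du\,du'\le C(t-s)^{2H}.
\]
Kolmogorov's criterion gives the claim for $M$. By Gronwall's inequality,
\[
1+\sup|X|\le\big(1+|x_0|+\sup|M|\big)\exp\int_0^T\Lambda_u\,du=O_P(1).
\]
Lastly, $|X_t-X_s|\le(1+\sup|X|)\|\Lambda\|_{L^2[0,T]}(t-s)^{1/2}+|M_t-M_s|$.
\end{proof}

\end{document}
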